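\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\emphbf}[1]{\textbf{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tf}{\mathsf{t}}

\begin{document}

\title{Classification of exact Borel subalgebras and directed bocses}
\author{Claude}
\date{Autonomous unpublished manuscript}

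\begin{abstract}
Over an algebraically closed field, basic regular exact Borel subalgebras of a quasi-hereditary algebra are known to be unique up to conjugation. We classify exact Borel subalgebras without assuming regularity, and over any field. Over a perfect field, two homological exact Borel subalgebras are conjugate if and only if they have the same species. Up to Morita equivalence they arise from the regular one by freely adjoining arrows, and every basic exact Borel subalgebra is an admissible quotient of one of them in an essentially unique way. Over every imperfect field, regular exact Borel subalgebras can fail to exist and can fail to be unique, but the classification persists for bocses with projective kernel. The proofs rest on a complete invariant for such bocses, which is available over any commutative ring. They do not use $A_\infty$-structures.
\end{abstract}

\maketitle
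\tableofcontents

\section{Introduction}

Throughout, $\Bbbk$ denotes a commutative ring, and we indicate when it has to be a field. Quasi-hereditary algebras go back to Cline, Parshall and Scott \cite{CPS88}. They govern blocks of category $\mathcal O$ and polynomial representations of general linear groups, and they come with standard modules $\Delta_1,\dots,\Delta_n$, which play the role of Verma modules. Koenig \cite{Koe95} proposed an analogue of a Borel subalgebra in this setting. An exact Borel subalgebra of a quasi-hereditary algebra $R$ over a field is a directed subalgebra $B$ such that induction is exact and takes the simple $B$-modules to the standard modules. Following \cite{BKK20}, it is called \emphbf{homological} if the maps
\begin{equation}\label{eq:ext}
\Ext^m_B(M,N)\to\Ext^m_R(R\otimes_BM,R\otimes_BN)
\end{equation}
are surjective for $m=1$ and bijective for $m\geq2$, for all finite dimensional $M$ and $N$. It is called \emphbf{regular} if they are bijective for all $m\geq1$ whenever $M$ and $N$ are simple. Regular subalgebras are homological.

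Over an algebraically closed field, much is known about the regular case. Koenig, K\"ulshammer and Ovsienko \cite{KKO14} showed that a basic regular exact Borel subalgebra exists after replacing $R$ by a Morita equivalent algebra. K\"ulshammer and Miemietz \cite{KM21} proved that the resulting pair $B\subseteq R$ is unique up to isomorphism; for $R$ alone, see also Conde \cite{Con21b}. Rodriguez Rasmussen \cite{RR25} strengthened this to uniqueness up to conjugation, for basic regular exact subalgebras of any finite dimensional algebra. The proofs in \cite{KKO14,KM21,RR25} go through $A_\infty$-structures on $\Ext$-algebras. It is pointed out in \cite{RR25} that homological subalgebras, such as those of \cite{Got24}, are not covered by the uniqueness result there.

We remove the assumptions that $B$ is regular, that it is basic, and that the field is algebraically closed. Put $S=\prod_i\End_R(\Delta_i)^{\op}$. The \emphbf{species} of $B$ is the $S$-bimodule $\rad/\rad^2$ of its basic algebra. Over an algebraically closed field, this is the Gabriel quiver of $B$ with its vertices labelled by $1,\dots,n$. We say that $B$ has \emphbf{projective kernel} if the kernel of the counit of the bocs $\Hom_{B^{\op}}(R,B)$ is a projective $B$-bimodule. Over a perfect field, this is equivalent to being homological.

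\begin{thmx}\label{thmA}
Let $R$ be a quasi-hereditary algebra over a perfect field. Two homological exact Borel subalgebras of $R$ are conjugate by a unit of $R$ if and only if they have the same species. Over an arbitrary field, the same is true for exact Borel subalgebras with projective kernel.
\end{thmx}

In particular, over a perfect field $R$ has finitely many conjugacy classes of homological exact Borel subalgebras, and at most one class of regular ones. Our second result describes all exact Borel subalgebras. A \emphbf{Borel pair} for a quasi-hereditary algebra $\Lambda$ consists of a finitely generated projective generator $U$ and a basic exact Borel subalgebra $B$ of $R=\End_\Lambda(U)^{\op}$. An isomorphism of Borel pairs is an isomorphism of $\Lambda$-modules which carries one subalgebra onto the other. For fixed $U$, this is conjugation in $R$.

\begin{thmx}\label{thmB}
Let $\Lambda$ be a quasi-hereditary algebra over an arbitrary field. There is a Borel pair $(B_0,U_0)$ with the following properties. For a finite dimensional projective directed $S$-bimodule $X$, put
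\[
B_X=T_{B_0}(B_0\otimes_SX\otimes_SB_0),\qquad U_X=U_0\otimes_{B_0}B_X,\qquad R_X=\End_\Lambda(U_X)^{\op}.
\]
\begin{enumerate}[(i)]
\item Up to isomorphism, the Borel pairs with projective kernel are precisely the $(B_X,U_X)$, and $X$ is unique up to isomorphism. Over a perfect field, $B_X$ is regular if and only if $X=0$.
\item Up to isomorphism, the Borel pairs are precisely the $(B_X/I,U_X/U_XI)$, where $I$ is an admissible ideal of $B_X$. The pair determines $X$ up to isomorphism, and $I$ exactly up to the action of the normaliser of $B_X$ in $R_X^\times$.
\end{enumerate}
\end{thmx}

Admissible ideals are introduced in Definition \ref{def:adm}. Over an algebraically closed field, $B_X$ is obtained from $B_0$ by adding increasing arrows and no relations, which reverses the regularisation of Kleiner and Ro\u{\i}ter \cite{KR77}. The case $X=0$ of (i) then recovers the main theorems of \cite{KKO14} and \cite{KM21}.

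Part (ii) reduces the general classification to an orbit problem, and one cannot hope for a discrete answer. For $\Lambda=\Bbbk^n$ it is Gabriel's description of directed algebras by quivers and admissible ideals, and it shows that Theorem \ref{thmA} fails for non-homological subalgebras. The hypothesis on the field is also sharp. Over every imperfect field there is a quasi-hereditary algebra with two non-isomorphic basic regular exact Borel subalgebras, and another one whose Morita class contains no regular exact Borel subalgebra.

The idea of the proofs is to regard $U$ as a deformation over $B$ of the $\Lambda$-$S$-bimodule $\Delta=\bigoplus\Delta_i$. We call such a deformation a lift of $\Delta$. This is the setting of Laudal's noncommutative deformation theory \cite{Lau02}, whose relation to $A_\infty$-Koszul duality is explained in \cite{Seg08}, and our uniqueness argument is modelled on Schlessinger's uniqueness of hulls \cite{Sch68}. A bocs with projective kernel is versal but need not be a hull. We measure the difference by an epimorphism of $S$-bimodules
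\[
p_B\colon\Phi_B\to H,\qquad H=\ker\big(\Hom_{S^{\op}}(\Delta,S)\otimes_\Lambda\Delta\to S\big).
\]
Here $\Phi_B$ is the bimodule of generators of the kernel of the counit, that is, of dashed arrows, while $H$ depends only on $\Delta$. Theorems \ref{thmA} and \ref{thmB} are deduced from the following more technical result, whose terms are explained in Definitions \ref{def:lift}, \ref{def:pk} and \ref{def:strat}.

\begin{thmx}\label{thmC}
Let $\Lambda$ and $S$ be algebras over a commutative ring, and let $\Delta$ be a $\Lambda$-$S$-bimodule which is a progenerator over $S$.
\begin{enumerate}[(i)]
\item Two lifts $(B,U)$ and $(C,W)$ of $\Delta$ with projective kernel are isomorphic if and only if there is an isomorphism $\phi\colon\Phi_B\to\Phi_C$ with $p_C\phi=p_B$.
\item If $\Delta$ is stratifying, then $(B,U)\mapsto p_B$ is a bijection from the isomorphism classes of directed lifts with projective kernel to the isomorphism classes of epimorphisms $p\colon\Phi\to H$ such that $\Phi$ is a finitely generated projective $S$-bimodule and $\ker p$ is directed.
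\end{enumerate}
\end{thmx}

Part (i) needs neither directedness nor a quasi-hereditary structure. It extends the main theorem of \cite{RR25} to homological subalgebras of arbitrary finite dimensional algebras (Corollary \ref{cor:general}). Part (ii) applies to standardly stratified algebras, for which existence results over algebraically closed fields are due to \cite{BPS23,Got24}. It also applies to split quasi-hereditary algebras over commutative rings, such as integral Schur algebras.

The article is organised as follows. Section \ref{sec:lifts} introduces lifts and proves Theorem \ref{thmC}(i). Section \ref{sec:existence} compares projective kernels with the conditions on \eqref{eq:ext} and proves Theorem \ref{thmC}(ii). Section \ref{sec:main} contains the proofs of Theorems \ref{thmA} and \ref{thmB}, followed by the examples.

\section{Lifts of bimodules and uniqueness of bocses}\label{sec:lifts}

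In this section, we define lifts and their bocses (Section \ref{sec:basic}) and attach an exact sequence to every lift (Section \ref{sec:seq}). We then show that a lift with projective kernel is versal and is determined by the last map of this sequence (Section \ref{sec:unique}).

\subsection{Basic definitions}\label{sec:basic}
Modules are left modules unless stated otherwise, and $\Bbbk$ acts centrally on bimodules. An $A$-$B$-bimodule is \emphbf{projective} if it is projective over $A\otimes_\Bbbk B^{\op}$. A \emphbf{progenerator} is a finitely generated projective generator. We freely use Nakayama's lemma and the lifting of projective modules along nilpotent ideals.

Fix algebras $\Lambda$ and $S$ and a $\Lambda$-$S$-bimodule $\Delta$ which is a progenerator as a right $S$-module. Put $\Delta^\vee=\Hom_{S^{\op}}(\Delta,S)$. For a $\Lambda$-module $U$ and an $S$-module $Y$, there is an adjunction
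\[
\Hom_\Lambda(U,\Delta\otimes_SY)\cong\Hom_S(\Delta^\vee\otimes_\Lambda U,Y),\qquad
\xi\mapsto\hat\xi,\qquad \hat\xi(\lambda\otimes u)=(\lambda\otimes1)\xi(u).
\]
The evaluation map $\ev\colon\Delta^\vee\otimes_\Lambda\Delta\to S$ is surjective. We set
\[
H=\ker\ev,\qquad E=\Tor_1^\Lambda(\Delta^\vee,\Delta).
\]

\begin{defn}\label{def:lift}
A \emphbf{lift} $(C,W)$ of $\Delta$ consists of
\begin{itemize}
\item an algebra $C$ with a surjective homomorphism $\pi\colon C\to S$ whose kernel $J=J_C$ is nilpotent;
\item a $\Lambda$-$C$-bimodule $W$, finitely generated projective over $C$, with an isomorphism of $\Lambda$-$S$-bimodules $W/WJ\cong\Delta$, written $w\mapsto\overline w$.
\end{itemize}
It is \emphbf{exact} if $W$ is a progenerator over $\Lambda$. A \emphbf{morphism} $(f,\theta)\colon(B,U)\to(C,W)$ consists of an algebra homomorphism $f\colon B\to C$ with $\pi f=\pi$ and a $\Lambda$-linear map $\theta\colon U\to W$ with $\theta(ub)=\theta(u)f(b)$ and $\overline{\theta(u)}=\overline u$.
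\end{defn}

A morphism induces a map $U\otimes_BC\to W$ of projective $C$-modules which is bijective modulo $J_C$, and hence bijective. So $(f,\theta)$ is an isomorphism as soon as $f$ is. Every ideal $I\subseteq J_C$ gives a lift $(C/I,W/WI)$.

\begin{lem}\label{lem:dictionary}
Let $(C,W)$ be an exact lift and $R=\End_\Lambda(W)^{\op}$. Then $C$ is a subalgebra of $R$, the right $C$-module $R$ is a progenerator, and the equivalence $\Hom_\Lambda(W,-)$ takes $\Delta$ to $R\otimes_CS$.
\end{lem}

\begin{proof}
The right $C$-module $W$ is a progenerator, since this holds modulo $J$. In particular, it is faithful. We have $\Hom_\Lambda(W,-)\cong W^*\otimes_\Lambda-$ for the right $\Lambda$-progenerator $W^*=\Hom_\Lambda(W,\Lambda)$. Hence $R\cong W^*\otimes_\Lambda W$ is a right $C$-progenerator, and $R\otimes_CS\cong W^*\otimes_\Lambda\Delta$.
\end{proof}

Conversely, let $C\subseteq R$ be a subalgebra over which $R$ is a right progenerator, and let $J$ be a nilpotent ideal of $C$. Then $(C,R)$ is an exact lift of the $R$-$C/J$-bimodule $R/RJ$.

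An isomorphism $(f,\theta)$ of exact lifts induces an isomorphism of the endomorphism algebras which extends $f$. If $\Lambda=U=W=R$, then $\theta$ is right multiplication by a unit $u$, and $f(b)=u^{-1}bu$.

The \emphbf{bocs} of an exact lift is the dual coring $V=\Hom_{C^{\op}}(R,C)$, whose right algebra is $R$; see \cite{BB91,BKK20}. We only need its bimodule structure and its counit $\varepsilon\colon V\to C$, which is evaluation at $1$. The counit is surjective. Indeed, since $R$ is a generator, we can write $1=\sum v_i(r_i)$ with $v_i\in V$ and $r_i\in R$, and then $\varepsilon(\sum v_i(r_i\,\cdot\,))=1$. Thus $C$ is a direct summand of the right $C$-module $R$.

\begin{defn}\label{def:pk}
A lift $(C,W)$ has \emphbf{projective kernel} if it is exact and $\overline V=\ker\varepsilon$ is a projective $C$-bimodule.
\end{defn}

\subsection{The exact sequence of a lift}\label{sec:seq}
For any lift $(C,W)$, consider the $S$-$C$-bimodule $T_C=\Delta^\vee\otimes_\Lambda W$ and the surjection $\tau\colon T_C\to S$, $\lambda\otimes w\mapsto\lambda(\overline w)$. We put
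\[
K_C=\ker\tau,\qquad \Phi_C=K_C/K_CJ,\qquad Q_C=J/J^2,
\]
and omit the index when no confusion is possible. A morphism $(f,\theta)$ acts on $T$, $K$ and $\Phi$ by $1\otimes\theta$, and on $Q$ by $f$.

\begin{lem}\label{lem:K}
For an exact lift, $K\cong S\otimes_C\overline V$. The lift has projective kernel if and only if $K$ is a projective $S$-$C$-bimodule. In this case $\Phi$ is a projective $S$-bimodule.
\end{lem}

\begin{proof}
Since $W$ is finitely generated projective over $\Lambda$, and $R$ is so over $C$, we have
\[
T\cong\Hom_{S^{\op}}(\Hom_\Lambda(W,\Delta),S)\cong\Hom_{C^{\op}}(R,S)\cong S\otimes_CV.
\]
Under this isomorphism $\tau$ corresponds to $S\otimes_C\varepsilon$. The map $\varepsilon$ splits as a map of left modules. So $K\cong S\otimes_C\overline V$, and $\overline V$ is projective as a left module. If $\overline V$ is a projective bimodule, then so are $K$ and $\Phi=K\otimes_CS$.

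Suppose that $K$ is projective. Choose a projective $C$-bimodule $P$ with $P/JP\cong K$, and lift this isomorphism to a map $P\to\overline V$. This map is surjective, and it splits as a map of left modules. Its kernel $Y$ therefore satisfies $Y=JY$, so $Y=0$.
\end{proof}

\begin{lem}\label{lem:seq}
For every lift there is a natural exact sequence of $S$-bimodules
\[
Q\xrightarrow{\ \partial\ }\Phi\xrightarrow{\ p\ }H\to0,
\]
and for $t\in T$ and $j\in J$, the class of $tj$ in $\Phi$ is $\partial(\tau(t)j)$. For exact lifts, it extends to a natural exact sequence
\begin{equation}\label{eq:seq}
\Tor_1^C(K,S)\to E\to Q\xrightarrow{\ \partial\ }\Phi\xrightarrow{\ p\ }H\to0.
\end{equation}
Morphisms of lifts act as the identity on $H$ and on $E$.
\end{lem}

\begin{proof}
Applying $-\otimes_CS$ to $0\to K\to T\to S\to0$ gives an exact sequence
\[
\Tor_1^C(K,S)\to\Tor_1^C(T,S)\to Q\to\Phi\to\Delta^\vee\otimes_\Lambda\Delta\xrightarrow{\ev}S\to0.
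\]
Computing $\Tor$ from $0\to J\to C\to S\to0$ gives the formula for $\partial$. Since $W$ is projective over $C$, it also gives
\[
\Tor_1^C(T,S)=\ker(T\otimes_CJ\to T)=\ker(\Delta^\vee\otimes_\Lambda WJ\to\Delta^\vee\otimes_\Lambda W).
\]
If $W$ is projective over $\Lambda$, the right hand side is $E$. The last claim holds because $\theta$ covers the identity of $\Delta$.
\end{proof}

For an ideal $I\subseteq J$ we have $K_{C/I}=K/TI$. Writing $\partial(I)$ for the image of $I$ under $J\to Q\to\Phi$, we obtain
\begin{equation}\label{eq:quot}
\Phi_{C/I}=\Phi_C/\partial(I).
\end{equation}

\subsection{Versality and uniqueness}\label{sec:unique}

\begin{prop}\label{prop:lift}
Let $(B,U)$ have projective kernel. Let $(C,W)$ be any lift and $I\subseteq J_C$ an ideal. Then every morphism $(f,\theta)\colon(B,U)\to(C/I,W/WI)$ lifts to a morphism $(B,U)\to(C,W)$.
\end{prop}

\begin{proof}
Using the finite filtration $I\supseteq J_CI+IJ_C\supseteq\cdots$, we may assume that $J_CI=IJ_C=0$. Then $I$ is an $S$-bimodule and $WI=\Delta\otimes_SI$. As $U$ is projective, $\theta$ lifts to a $\Lambda$-linear map $\vartheta\colon U\to W$. For $b\in B$ and a preimage $c\in C$ of $f(b)$, define the $\Lambda$-linear map
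\[
\delta_{b,c}\colon U\to\Delta\otimes_SI,\qquad u\mapsto\vartheta(u)c-\vartheta(ub).
\]

Replacing $c$ by $c+i$, where $i\in I$, adds the map $t\mapsto\tau(t)i$ to $\hat\delta_{b,c}\colon T_B\to I$. Every left $S$-linear map $T_B\to I$ which vanishes on $K_B$ has this form for exactly one $i$. Hence the restriction $d_b\colon K_B\to I$ of $\hat\delta_{b,c}$ does not depend on $c$. Moreover, $d_b=0$ if and only if $\delta_{b,c}=0$ for some $c$, and this $c$ is then unique. If $d_b=0$ for all $b$, uniqueness implies that $b\mapsto c$ is an algebra homomorphism. Together with $\vartheta$, it is the required morphism.

It remains to adjust $\vartheta$. Replacing $\vartheta$ by $\vartheta+\xi$, for a $\Lambda$-linear map $\xi\colon U\to\Delta\otimes_SI$, replaces $d_b$ by
\begin{equation}\label{eq:cob}
x\mapsto d_b(x)+\hat\xi(x)\pi(b)-\hat\xi(xb).
\end{equation}
From $\delta_{bb',cc'}(u)=\delta_{b,c}(u)c'+\delta_{b',c'}(ub)$ we obtain $d_{bb'}(x)=d_b(x)\pi(b')+d_{b'}(xb)$. Also, $d_b$ is $\Bbbk$-linear in $b$, and $d_1=0$. Therefore
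\[
(x,i)\,b=(xb,\ i\pi(b)+d_b(x))
\]
turns the left $S$-module $K_B\oplus I$ into an $S$-$B$-bimodule. By Lemma \ref{lem:K}, its projection onto $K_B$ splits. So there is a left $S$-linear map $s\colon K_B\to I$ with $s(xb)=s(x)\pi(b)+d_b(x)$ for all $x$ and $b$. Since $\tau$ splits as a map of left $S$-modules, $s$ extends to a map $\hat\xi\colon T_B\to I$. For this $\xi$, the map \eqref{eq:cob} vanishes for every $b$.
\end{proof}

The next step is to control the effect of a morphism on $\Phi$.

\begin{prop}\label{prop:full}
Let $(B,U)$ have projective kernel and let $(C,W)$ be any lift. Every bimodule map $\phi\colon\Phi_B\to\Phi_C$ with $p_C\phi=p_B$ is induced by a morphism $(B,U)\to(C,W)$.
\end{prop}

\begin{proof}
By \eqref{eq:quot}, passing to $C/J_C^2$ does not change $\Phi_C$. By Proposition \ref{prop:lift}, we may thus assume that $J_C^2=0$, so that $J_C=Q_C$. Lift the canonical morphism $(B,U)\to(S,\Delta)$ to a morphism $(f,\theta)\colon(B,U)\to(C,W)$, and let $\phi_0\colon\Phi_B\to\Phi_C$ be the induced map. Then $p_C(\phi-\phi_0)=0$. As $\Phi_B$ is projective, Lemma \ref{lem:seq} yields a bimodule map $h\colon\Phi_B\to Q_C$ with $\partial h=\phi-\phi_0$.

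Extend the composite $K_B\to\Phi_B\xrightarrow{h}Q_C$ to a left $S$-linear map $\hat\xi\colon T_B\to Q_C$. We use the preceding proof with $I=J_C$ and $\vartheta=\theta$, so that all $d_b$ vanish. Since $\hat\xi(xb)=\hat\xi(x)\pi(b)$ for $x\in K_B$, the maps \eqref{eq:cob} vanish as well. Hence $\theta+\xi$ is part of a morphism.

Let $t=\lambda\otimes u\in T_B$, and write $\xi(u)=\sum w_ij_i$ with $w_i\in W$ and $j_i\in J_C$. By Lemma \ref{lem:seq}, the class of $(1\otimes\xi)(t)=\sum(\lambda\otimes w_i)j_i$ in $\Phi_C$ is
\[
\partial\Big(\sum\lambda(\overline{w_i})j_i\Big)=\partial\hat\xi(t).
\]
So the new morphism induces $\phi_0+\partial h=\phi$.
\end{proof}

\begin{thm}\label{thm:unique}
A morphism between lifts with projective kernel is an isomorphism if and only if it induces an isomorphism on $\Phi$. Consequently, Theorem \ref{thmC}(i) holds.
\end{thm}

\begin{proof}
First let $(f,\theta)$ be an endomorphism of an exact lift which induces the identity on $\Phi$. By \eqref{eq:seq}, the endomorphism $f-1$ of $Q$ maps $Q$ into $\ker\partial$. It annihilates $\ker\partial$, which is the image of $E$. So $f$ is unipotent on $Q$. On the $m$-th tensor power of $Q$ over $S$, it acts as a product of $m$ commuting unipotent operators. It is therefore unipotent on the quotient $J^m/J^{m+1}$ of this tensor power. As $f$ is the identity on $S$ and $J$ is nilpotent, $f$ is bijective.

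Now let $\alpha$ be a morphism between lifts with projective kernel which induces an isomorphism on $\Phi$. Proposition \ref{prop:full} provides a morphism $\beta$ inducing the inverse. By the first paragraph, $\alpha\beta$ and $\beta\alpha$ are automorphisms, so $\alpha$ is an isomorphism. The converse is clear. Theorem \ref{thmC}(i) follows by another application of Proposition \ref{prop:full}.
\end{proof}

\section{Homological subalgebras and existence of directed bocses}\label{sec:existence}

In this section, we relate projective kernels to homological and regular subalgebras (Section \ref{sec:hom}). We then define stratifying bimodules (Section \ref{sec:strat}) and construct their lifts (Section \ref{sec:construct}).

\subsection{Homological subalgebras}\label{sec:hom}
Here $\Bbbk$ is a field, all algebras are finite dimensional, and $S$ is semisimple. Thus $J_C=\rad C$ for every lift. We use the words homological and regular for any subalgebra with exact induction. For directed bocses over an algebraically closed field, the following lemma is contained in \cite{BB91,BKK20}.

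\begin{lem}\label{lem:hom}
Let $(C,W)$ be an exact lift and $R=\End_\Lambda(W)^{\op}$.
\begin{enumerate}[(i)]
\item The subalgebra $C$ is homological if and only if the $C$-module $(R/C)\otimes_CS$ is injective, if and only if the right $C$-module $K$ is projective. This holds whenever $C$ is regular.
\item If $(C,W)$ has projective kernel, then $C$ is homological. The converse holds if $S$ is separable, in particular if $\Bbbk$ is perfect.
\item If $C$ is homological, then $0\to E\to Q\to\Phi\to H\to0$ is exact, and $C$ is regular if and only if $p$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
Write $D$ for the $\Bbbk$-dual. As $S$ is semisimple, $DS\cong S$ as bimodules.

(i) By adjunction, \eqref{eq:ext} is the map on $\Ext^m_C(M,-)$ induced by the first arrow of
\[
0\to N\to R\otimes_CN\to(R/C)\otimes_CN\to0.
\]
If $C$ is homological or regular, the long exact sequence for $M=N=S$ shows that $\Ext^1_C(S,(R/C)\otimes_CS)=0$. So $(R/C)\otimes_CS$ is injective. Conversely, suppose that this module is injective. Since $R/C$ is projective as a right module, $(R/C)\otimes_CN$ is then injective for all finite dimensional $N$, and $C$ is homological. Finally, by Lemma \ref{lem:K},
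\[
D\big((R/C)\otimes_CS\big)\cong\Hom_{C^{\op}}(R/C,S)\cong S\otimes_C\overline V\cong K.
\]

(ii) A projective $S$-$C$-bimodule is projective as a right module. If $S$ is separable, then $K$ is a direct summand of the bimodule $S\otimes_\Bbbk K$, which gives the converse. Now use (i) and Lemma \ref{lem:K}.

(iii) Exactness follows from (i) and \eqref{eq:seq}. We have $\dim\Ext^1_C(S,S)=\dim Q$. Since $\Delta^\vee\cong D\Delta$, we also have $\dim\Ext^1_\Lambda(\Delta,\Delta)=\dim E$. So $C$ is regular if and only if $\dim Q=\dim E$, that is, if and only if $p$ is injective.
\end{proof}

\begin{cor}\label{cor:general}
Let $R$ be a finite dimensional algebra over an algebraically closed field. Let $B$ and $B'$ be basic homological subalgebras, with simple modules $L_1,\dots,L_n$ and $L_1',\dots,L_n'$. Suppose that for all $i$ and $j$,
\[
0\neq R\otimes_BL_i\cong R\otimes_{B'}L_i'\qquad\text{and}\qquad\dim\Ext^1_B(L_i,L_j)=\dim\Ext^1_{B'}(L_i',L_j').
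\]
Then $B$ and $B'$ are conjugate.
\end{cor}

\begin{proof}
Put $S=\Bbbk^n$ and $\Delta=\bigoplus R\otimes_BL_i$. Then $(B,R)$ and $(B',R)$ are lifts of $\Delta$ with projective kernel, and $Q_B\cong Q_{B'}$. The category of $S$-bimodules is semisimple. So Lemma \ref{lem:hom}(iii) gives $\ker p_B\cong\ker p_{B'}$, and the epimorphisms $p_B$ and $p_{B'}$ are isomorphic. Apply Theorem \ref{thm:unique}.
\end{proof}

If $B$ and $B'$ are regular, the condition on $\Ext^1$ is automatic, and this is the theorem of Rodriguez Rasmussen \cite{RR25}.

\subsection{Stratifying bimodules}\label{sec:strat}
Let $\Bbbk$ be arbitrary again. Suppose that $S=S_1\times\dots\times S_n$ is finitely generated projective over $\Bbbk$. Let $e_i$ be the identity of $S_i$, and put $\Delta_i=\Delta e_i$.

\begin{defn}\label{def:strat}
The bimodule $\Delta$ is \emphbf{stratifying} if there are ideals $\Lambda=I_1\supseteq\dots\supseteq I_{n+1}=0$ such that for all $i$:
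\begin{enumerate}[(S1)]
\item $\Delta_i$ is a finitely generated projective $\Lambda/I_{i+1}$-module, and $I_i\Delta_i=\Delta_i$;
\item the $\Lambda$-module $I_i/I_{i+1}$ is a direct summand of $\Delta_i\otimes_{S_i}Y_i$, for some $S_i$-module $Y_i$ which is finitely generated projective over $\Bbbk$.
\end{enumerate}
An $S$-bimodule $X$ is \emphbf{directed} if $e_jXe_i=0$ for $j\leq i$. A lift $(C,W)$ is \emphbf{directed} if $C$ is finitely generated projective over $\Bbbk$ and $\pi$ has an algebra section such that $J$ is a directed $S$-bimodule.
\end{defn}

The sum of the standard modules is stratifying in each of the following cases:
\begin{itemize}
\item $\Lambda$ is quasi-hereditary over a field, and $S_i=\End_\Lambda(\Delta_i)^{\op}$;
\item $\Lambda$ is split quasi-hereditary over $\Bbbk$ in the sense of \cite{CPS90,Rou08}, and $S_i=\Bbbk$;
\item $\Lambda$ is left standardly stratified over a field, and $S_i=\Bbbk$;
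\item $\Lambda$ is right standardly stratified over a field, and $S_i=\End_\Lambda(\Delta_i)^{\op}$.
\end{itemize}
In the first three cases, $I_i/I_{i+1}$ lies in $\add\Delta_i$. In the last one, $I_i/I_{i+1}$ is generated by an idempotent $\epsilon$ of $A=\Lambda/I_{i+1}$ and is projective as a right module. Then $\Delta_i=A\epsilon$ is projective over $\epsilon A\epsilon$, and $A\epsilon A\cong A\epsilon\otimes_{\epsilon A\epsilon}\epsilon A$.

\begin{lem}\label{lem:Hdir}
If $\Delta$ is stratifying, then $e_jHe_i=0$ for $j<i$. If moreover $S_i=\End_\Lambda(\Delta_i)^{\op}$ for all $i$, then $H$ is directed.
\end{lem}

\begin{proof}
For $j<i$ we have $\Delta_j^\vee I_i=0$ and $I_i\Delta_i=\Delta_i$, so $\Delta_j^\vee\otimes_\Lambda\Delta_i=0$. By (S1), $\Delta_i^\vee\otimes_\Lambda\Delta_i\cong\Hom_{S_i^{\op}}(\End_\Lambda(\Delta_i),S_i)$, and $\ev$ is evaluation at the identity. This gives the second claim.
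\end{proof}

\subsection{Construction of directed lifts}\label{sec:construct}
The construction adds one vertex at a time. It refines the universal extensions in the standardisation theorem of Dlab and Ringel \cite{DR92}, by carrying a right module structure along.

\begin{thm}\label{thm:exist}
Let $\Delta$ be stratifying. Let $p\colon\Phi\to H$ be an epimorphism such that $\Phi$ is a finitely generated projective $S$-bimodule and $\ker p$ is directed. Then there is a directed lift $(B,U)$ with projective kernel such that $p_B$ is isomorphic to $p$.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put
\[
I=I_n,\quad N=\Delta_n,\quad e=1-e_n,\quad\Lambda'=\Lambda/I,\quad S'=eS,\quad\Delta'=\Delta e.
\]
The module $N$ is projective over $\Lambda$. In this proof, unadorned tensor products are over $S_n$, and $\tf=N^\vee\otimes_\Lambda-$ denotes the left adjoint of $N\otimes-$. By Lemma \ref{lem:Hdir},
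\[
\Phi=e\Phi e\oplus e_n\Phi e\oplus G,\qquad G=e_n\Phi e_n,
\]
and $p$ identifies the projective $S_n$-bimodule $G$ with the kernel of $\ev\colon\tf N\to S_n$. By induction, there is a directed lift $(B',U')$ of the $\Lambda'$-$S'$-bimodule $\Delta'$ which has projective kernel and realises $e\Phi e\to eHe$.

\smallskip
\emph{Step 1: a bimodule extension of $U'$.}
Let $P=e_n\Phi e\otimes_{S'}B'$, a finitely generated projective $S_n$-$B'$-bimodule. We have $\tf U'\otimes_{B'}S'=\tf\Delta'=e_nHe$. So $P\to e_n\Phi e\to e_nHe$ lifts to a surjection $\alpha\colon P\to\tf U'$.

Let $F=\Lambda\otimes_\Bbbk U'$, and consider the exact sequence of $\Lambda$-$B'$-bimodules
\[
0\to\Omega\xrightarrow{\ \iota\ }F\to U'\to0.
\]
Here $F$ is finitely generated projective over $\Lambda$, and $\tf F=N^\vee\otimes_\Bbbk U'$ is a projective $S_n$-$B'$-bimodule. Lift $\alpha$ to $\beta\colon P\to\tf F$. Then $(\beta,\tf\iota)\colon P\oplus\tf\Omega\to\tf F$ is surjective, and hence splits. Thus there is an isomorphism of $S_n$-$B'$-bimodules
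\[
\begin{pmatrix}\beta&\tf\iota\\ *&\rho\end{pmatrix}\colon P\oplus\tf\Omega\to\tf F\oplus M
\]
for some $M$. In particular, $g=(\tf\iota,\rho)\colon\tf\Omega\to\tf F\oplus M$ is a split monomorphism with cokernel $P$. The induced map from $P$ to the cokernel $\tf U'$ of $\tf\iota$ is $\alpha$.

As $U'\in\add\Lambda'$, Schanuel's lemma shows that $\Omega\in\add(\Lambda\oplus I)$ as a left module. The right $S_n$-module $\tf N\cong S_n\oplus G$ is finitely generated projective. By (S2), it follows that $\tf I$ is finitely generated projective over $\Bbbk$. The same then holds for $\tf\Omega$ and for $M$.

Let $\check\rho\colon\Omega\to N\otimes M$ be adjoint to $\rho$, and let $Z$ be the cokernel of
\[
\kappa=(\iota,\check\rho)\colon\Omega\to F\oplus(N\otimes M).
\]
There is an exact sequence of $\Lambda$-$B'$-bimodules
\begin{equation}\label{eq:Z}
0\to N\otimes M\to Z\to U'\to0.
\end{equation}
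The surjection $1\oplus(\ev\otimes1)\colon\tf F\oplus(\tf N\otimes M)\to\tf F\oplus M$ has kernel $G\otimes M$, and its composite with $\tf\kappa$ is the monomorphism $g$. Passing to cokernels, we obtain an exact sequence of $S_n$-$B'$-bimodules
\begin{equation}\label{eq:tZ}
0\to G\otimes M\to\tf Z\to P\to0.
\end{equation}
The map $\tf Z\to\tf U'$ is the composite of $\tf Z\to P$ with $\alpha$. Both ends of \eqref{eq:tZ} are projective as left $S_n$-modules, since $M$ and $B'$ are projective over $\Bbbk$. So $\tf Z$ is a projective left $S_n$-module.

\smallskip
\emph{Step 2: $Z$ is projective over $\Lambda$.}
Since $g$ is a split monomorphism, adjunction shows that every $\Lambda$-linear map $\Omega\to N\otimes Y$ extends along $\kappa$, for any $S_n$-module $Y$. By (S2), every map $\Omega\to I$ extends along $\kappa$.

Conditions (S1) and (S2) give $I^2=I$. Hence $\Hom_\Lambda(I,\Lambda')=0$, and therefore $\Ext^1_\Lambda(U',\Lambda')=0$. Given a map $\Omega\to\Lambda$, its composite with $\Lambda\to\Lambda'$ thus extends to $F$, and this extension lifts to a map $F\to\Lambda$. On $\Omega$, the latter differs from the given map by a map into $I$. So every map $\Omega\to\Lambda$ extends along $\kappa$ as well.

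As $\Omega\in\add(\Lambda\oplus I)$, the identity of $\Omega$ extends along $\kappa$. Hence $F\oplus(N\otimes M)\to Z$ has a $\Lambda$-linear section. By adjunction, its component $Z\to N\otimes M$ factors through $N\otimes\tf Z$, which is a projective $\Lambda$-module. Thus the identity of $Z$ factors through a projective module, and $Z$ is projective.

\smallskip
\emph{Step 3: the lift.} Define
\[
B=\begin{pmatrix}B'&0\\M&S_n\end{pmatrix},\qquad U=Z\oplus N,\qquad
(z,y)\begin{pmatrix}b&0\\m&s\end{pmatrix}=(zb+y\otimes m,\ ys).
\]
Then $B=S\oplus J$, where $J=J_{B'}\oplus M$ is directed. The sequence \eqref{eq:Z} splits over $B'=eB$. So, as a right $B$-module,
\[
U\cong(U'\otimes_{B'}eB)\oplus(N\otimes e_nB).
\]
This module is finitely generated projective, and $U/UJ=\Delta'\oplus N=\Delta$ as bimodules. By Step 2, $U$ is finitely generated projective over $\Lambda$. Its trace ideal contains $I$ by (S2), and it maps onto $\Lambda'$ because $U'$ generates $\Lambda'$. Hence $(B,U)$ is a directed exact lift.

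\smallskip
\emph{Step 4: the kernel.}
Since $U/IU=U'$, we have $eT_B=T_{B'}$ and $eK_B=K_{B'}$. Moreover, $e_nT_B=\tf Z\oplus\tf N$, so that $e_nK_B=\tf Z\oplus G$. By \eqref{eq:tZ}, the bimodule $e_nK_B$ contains $(G\otimes M)\oplus G=G\otimes e_nB$, with quotient $P$. Projective right $B'$-modules are projective over $B$, because $B'=eB$. Therefore
\[
K_B\cong K_{B'}\oplus P\oplus(G\otimes e_nB)
\]
is a projective $S$-$B$-bimodule, and $(B,U)$ has projective kernel by Lemma \ref{lem:K}. Reducing modulo $J$ gives $\Phi_B\cong e\Phi e\oplus e_n\Phi e\oplus G$. On these summands $p_B$ agrees with $p$: by induction on the first, by the choice of $\alpha$ on the second, and by the identification of $G$ on the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Part (i) is Theorem \ref{thm:unique}. For a directed lift with projective kernel, $\Phi$ is finitely generated projective, and $\ker p=\partial(Q)$ is directed. So the map in (ii) is well defined. It is injective by (i) and surjective by Theorem \ref{thm:exist}.
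\end{proof}

\begin{cor}\label{cor:rings}
A split quasi-hereditary algebra over a commutative ring $\Bbbk$ is Morita equivalent to the right algebra of a directed bocs with projective kernel. If $\Bbbk$ is local, then up to isomorphism there is exactly one directed lift with projective kernel whose reduction to the residue field is regular.
\end{cor}

\begin{proof}
Here $S=\Bbbk^n$ and $H$ is directed, so $H$ is a quotient of a finitely generated projective directed bimodule. This proves the first claim. The maps $\ev$ and $\tau$ split over $\Bbbk$, so $H$, $K$ and $\Phi$ commute with base change. By Lemma \ref{lem:hom}(iii), the reduction of a lift with projective kernel is regular if and only if $p$ becomes bijective over the residue field. This means that $p$ is a projective cover of $H$, which exists and is unique up to isomorphism. Apply Theorem \ref{thmC}(ii).
\end{proof}

\section{Classification of exact Borel subalgebras}\label{sec:main}

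In this section, we translate Borel pairs into lifts (Section \ref{sec:pairs}), prove Theorems \ref{thmA} and \ref{thmB} (Section \ref{sec:proofs}), and show that their hypotheses are needed (Section \ref{sec:examples}). Except in Example \ref{ex:Z}, $\Bbbk$ is a field and $\Lambda$ is a quasi-hereditary algebra for the order $1<\dots<n$. We put $\Delta=\bigoplus\Delta_i$ and $S=\prod\End_\Lambda(\Delta_i)^{\op}$.

\subsection{Borel pairs and adjoining arrows}\label{sec:pairs}
Over a general field, we use the definition of \cite{Con21a}; see also \cite{CK25}. A subalgebra $B$ of a quasi-hereditary algebra $R$ is an \emphbf{exact Borel subalgebra} if its simple modules can be labelled $L_1,\dots,L_n$ in such a way that
\begin{enumerate}[(B1)]
\item $\Ext^1_B(L_i,L_j)\neq0$ implies $i<j$;
\item $R$ is projective as a right $B$-module;
\item $R\otimes_BL_i\cong\Delta_i$ for all $i$;
\item $\End_B(L_i)\to\End_R(R\otimes_BL_i)$ is bijective for all $i$.
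\end{enumerate}
Condition (B4) is automatic over an algebraically closed field.

\begin{lem}\label{lem:pairs}
Every Borel pair can be made into a directed exact lift of $\Delta$, and every directed exact lift is a Borel pair. Let $(B,U)$ and $(C,W)$ be directed exact lifts, and let $\theta\colon U\to W$ be an isomorphism of Borel pairs. Then there is $b\in B^\times$ such that $u\mapsto\theta(ub)$ is part of an isomorphism of lifts.
\end{lem}

\begin{proof}
Let $(B,U)$ be a Borel pair and $J=\rad B$. By (B2), $U$ is projective over $B$. As $B$ is basic, $U/UJ=\bigoplus U\otimes_BL_i$. Choose isomorphisms $U\otimes_BL_i\cong\Delta_i$. By (B4), they identify $B/J$ with $S$. If $\epsilon_1,\dots,\epsilon_n$ are corresponding primitive orthogonal idempotents, (B1) gives $B=\bigoplus\epsilon_iB\epsilon_i\oplus J$ with $J$ directed. The converse follows from Lemma \ref{lem:dictionary}.

For the last claim, transport along $\theta$ leaves us with two structures of a lift on the same pair $(B,U)$. Each is given by an isomorphism $U/UJ\to\Delta$, which determines $\pi$. It maps $U\otimes_BL_i$ onto $\Delta_i$, since the standard modules are pairwise non-isomorphic. So the two isomorphisms differ by a unit of $S$, and a preimage of this unit in $B$ is as required.
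\end{proof}

Thus isomorphism classes of Borel pairs are the same as isomorphism classes of directed exact lifts. In particular, the $S$-bimodule $Q$ is an invariant of a Borel pair.

By Lemma \ref{lem:Hdir}, $H$ is directed. So is its projective cover $p_0\colon\Phi_0\to H$ over the finite dimensional algebra $S\otimes_\Bbbk S^{\op}$. Let $(B_0,U_0)$ be the directed lift with projective kernel which corresponds to $p_0$ under Theorem \ref{thmC}(ii), and define $B_X$, $U_X$ and $R_X$ as in Theorem \ref{thmB}.

\begin{prop}\label{prop:free}
For a finite dimensional projective directed $S$-bimodule $X$, the pair $(B_X,U_X)$ is a directed lift with projective kernel. Moreover, $\Phi_{B_X}\cong\Phi_0\oplus X$ and $Q_{B_X}\cong Q_{B_0}\oplus X$.
\end{prop}

\begin{proof}
Write $B=B_X$. This algebra is generated over $S$ by the directed bimodules $J_{B_0}$ and $X$. So it is finite dimensional, and $(B,U_X)$ is a directed lift with $Q_B\cong Q_{B_0}\oplus X$. The exact sequence
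\[
0\to B_0\otimes_SX\otimes_SB\to B\to B_0\to0
\]
splits as a sequence of left $B_0$-modules. As $S$ is semisimple, $B$ is a progenerator over $B_0$, and hence $U_X$ is a progenerator over $\Lambda$. Since $T_B=T_{B_0}\otimes_{B_0}B$, we obtain exact sequences
\[
0\to K_{B_0}\otimes_{B_0}B\to T_B\to S\otimes_{B_0}B\to0,\qquad
0\to X\otimes_SB\to S\otimes_{B_0}B\to S\to0.
\]
Thus $K_B$ is an extension of the projective bimodule $X\otimes_SB$ by the projective bimodule $K_{B_0}\otimes_{B_0}B$. It is therefore projective, with $\Phi_B\cong\Phi_0\oplus X$.
\end{proof}

\begin{defn}\label{def:adm}
An ideal $I\subseteq\rad B_X$ is \emphbf{admissible} if $R_XI$ is a direct summand of the left module $R_X$, and $\partial(I)$ is contained in the radical of the $S$-bimodule $\Phi_{B_X}$.
\end{defn}

The first condition says that $U_X/U_XI$ is projective over $\Lambda$. By \eqref{eq:quot}, the second says that $\Phi_{B_X}\to\Phi_{B_X/I}$ is a projective cover. Over a perfect field, it simply reads $\partial(I)=0$.

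\subsection{The main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thmB}]
(i) An epimorphism $\Phi\to H$ from a finite dimensional projective bimodule is isomorphic to $(p_0,0)\colon\Phi_0\oplus X\to H$ for some projective $X$. By the Krull--Schmidt theorem, $X$ is determined by $\Phi$, and hence so is the isomorphism class of the epimorphism. Its kernel is directed if and only if $X$ is. The classification now follows from Theorem \ref{thmC}(ii) and Proposition \ref{prop:free}. Over a perfect field $p_0$ is bijective, so the claim on regularity follows from Lemma \ref{lem:hom}(iii).

(ii) Let $I$ be admissible. The projective $\Lambda$-module $U_X/U_XI$ maps onto $\Delta$, and hence onto every simple module. So it is a progenerator, and $(B_X/I,U_X/U_XI)$ is a directed exact lift.

Conversely, let $(C,W)$ be a directed exact lift. By Lemma \ref{lem:seq}, $\Phi_C$ is directed, and so is its projective cover $\phi\colon\Phi\to\Phi_C$. By the proof of (i), we may assume that $\Phi=\Phi_{B_X}$ and $p_C\phi=p_{B_X}$ for some $X$. Proposition \ref{prop:full} gives a morphism $(f,\theta)\colon(B_X,U_X)\to(C,W)$ which induces $\phi$. The induced map between the sequences \eqref{eq:seq} is the identity on $E$ and $H$, and is surjective on $\Phi$. By the four lemma, it is surjective on $Q$. Hence $f$ is surjective. Putting $I=\ker f$, we obtain $(C,W)\cong(B_X/I,U_X/U_XI)$, and $I$ is admissible.

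In any such presentation, $\Phi_0\oplus X$ is the projective cover of $\Phi_C$, so $X$ is unique. Suppose that admissible ideals $I$ and $I'$ of $B_X$ give isomorphic lifts. Then there are two surjective morphisms $q,q'\colon(B_X,U_X)\to(C,W)$, with kernels $I$ and $I'$, and both induce projective covers of $\Phi_C$. By Proposition \ref{prop:lift}, $q=q'\alpha$ for an endomorphism $\alpha$ of $(B_X,U_X)$. By the minimality of projective covers, $\alpha$ is bijective on $\Phi_{B_X}$. So it is an automorphism by Theorem \ref{thm:unique}. It is given by a unit of $R_X$ which normalises $B_X$ and conjugates $I$ to $I'$.

Finally, by Lemma \ref{lem:pairs}, every element of the normaliser defines an automorphism of the lift after multiplication by a unit of $B_X$. Units of $B_X$ fix all ideals. So the normaliser preserves admissibility, and ideals in the same orbit give isomorphic Borel pairs.
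\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\Lambda=R$, and let $B$ be an exact Borel subalgebra. Choose orthogonal primitive idempotents $\epsilon_i\in B$ belonging to the simple modules $L_i$, and put $\epsilon=\sum\epsilon_i$. Then $(\epsilon B\epsilon,R\epsilon)$ is a Borel pair, and the species of $B$ is its bimodule $Q$. Any two choices of $\epsilon$ are conjugate in $B$. By Lemma \ref{lem:pairs}, the species is therefore well defined and invariant under conjugation.

Since $B\epsilon B=B$, the properties of being homological and of having projective kernel are the same for $B\subseteq R$ and for $\epsilon B\epsilon\subseteq\epsilon R\epsilon$. By Lemma \ref{lem:hom}(ii), it suffices to treat subalgebras with projective kernel.

Let $B$ and $B'$ have projective kernel and the same species. By Theorem \ref{thmB}(i), their Borel pairs correspond to bimodules $X$ and $X'$. Proposition \ref{prop:free} gives $Q_{B_0}\oplus X\cong Q_{B_0}\oplus X'$, so $X\cong X'$. Hence there is an isomorphism of lifts
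\[
(f,\theta)\colon(\epsilon B\epsilon,R\epsilon)\to(\epsilon'B'\epsilon',R\epsilon').
\]
The idempotents $f(\epsilon_i)$ and $\epsilon_i'$ are conjugate in $\epsilon'B'\epsilon'$, so $R\epsilon_i\cong R\epsilon_i'$.

Write $\epsilon B\cong\bigoplus(\epsilon B\epsilon_i)^{d_i}$ as a left $\epsilon B\epsilon$-module, and define $d_i'$ in the same way. Then
\[
\bigoplus(R\epsilon_i)^{d_i}\cong R\epsilon\otimes_{\epsilon B\epsilon}\epsilon B=R\cong\bigoplus(R\epsilon_i')^{d_i'}.
\]
The module $R\epsilon_i$ is filtered by one copy of $\Delta_i$ and by modules $\Delta_j$ with $j>i$. So the classes of the $R\epsilon_i$ in the Grothendieck group are linearly independent (compare \cite{Con21b}), and $d_i=d_i'$ for all $i$.

It follows that there is an $f$-semilinear bijection $\psi\colon\epsilon B\to\epsilon'B'$. As $B=\End_{\epsilon B\epsilon}(\epsilon B)^{\op}$, and likewise for $B'$, it induces an isomorphism $g\colon B\to B'$ with $\psi(xb)=\psi(x)g(b)$. The map $\theta\otimes\psi$ is an automorphism of the left module $R$, and so is right multiplication by a unit $u$. Its compatibility with $g$ gives $bu=ug(b)$ for all $b\in B$. Thus $u^{-1}Bu=B'$.
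\end{proof}

\subsection{Necessity of the hypotheses}\label{sec:examples}
Paths are composed from right to left. We begin with the homological condition.

\begin{ex}\label{ex:gabriel}
Let $\Bbbk$ be algebraically closed, and let $\Lambda=S=\Delta=\Bbbk^n$. Then $H=0$ and $B_0=S$, and the $B_X$ are the path algebras of directed quivers. Every basic directed algebra $C$ gives a Borel pair $(C,C)$, for which $K=J$ and $\partial$ is the identity. Admissibility thus has its usual meaning $I\subseteq\rad^2B_X$.

Take three arrows $1\to2$ and three arrows $2\to3$, and factor out a three-dimensional space of paths of length two. The resulting algebras all have the same quiver and are all exact Borel subalgebras of $\Bbbk\times M_4(\Bbbk)\times M_{10}(\Bbbk)$. Their isomorphism classes are the orbits of the $16$-dimensional group $\mathrm{PGL}_3\times\mathrm{PGL}_3$ on the $18$-dimensional Grassmannian $\mathrm{Gr}(3,9)$. So there are infinitely many of them.
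\end{ex}

In the next two examples, $\Bbbk$ is an imperfect field of characteristic $\ell$. Choose $s\in\Bbbk\setminus\Bbbk^\ell$ and put $F=\Bbbk[t]/(t^\ell-s)$. The derivation $\mathrm d=\mathrm d/\mathrm dt$ of the field $F$ has kernel $\Bbbk$.

\begin{ex}[Uniqueness fails]\label{ex:nonunique}
Let $R$ be the path algebra over $F$ of the quiver with arrows
\[
a\colon1\to2,\qquad b\colon2\to3,\qquad c\colon1\to3,\qquad z\colon3\to1,
\]
modulo the relations $cz=e_3$ and $baz=0$. We regard $R$ as a $\Bbbk$-algebra. Let $B$ be the $F$-span of $e_1,e_2,e_3,a,b,ba,c$. The relations have no overlaps, so $R=B\oplus zB\oplus azB$, with $zB\cong azB\cong e_3B$ as right $B$-modules. The ideal $Re_3R\cong Re_3\otimes_Fe_3R$ is a heredity ideal, and its quotient is the path algebra of $1\to2$. Hence $R$ is quasi-hereditary, with $\Delta_1$ and $\Delta_2$ simple and $\Delta_3=Re_3=\langle e_3,z,az\rangle_F$.

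Put $\nu=zba+azb$. Then $\nu^2=0$, so $\sigma(x)=x+\mathrm d(x)\nu$ defines a $\Bbbk$-algebra homomorphism $F\to R$. The element $\nu$ commutes with the $e_i$ and with $a$ and $b$. Moreover, $\nu e_3=0$ and $c\nu=ba$, so that
\[
c\,\sigma(x)=\sigma(x)\,c+\sigma(\mathrm dx)\,ba.
\]
Therefore the left $\sigma(F)$-span $B'$ of $e_1,e_2,e_3,a,b,ba,c$ is a basic directed subalgebra. We have $e_3B'=e_3B$, and $B'$ agrees with $B$ modulo $zB\oplus azB$.

For $C\in\{B,B'\}$ it follows that $R=C\oplus zC\oplus azC$ is projective over $C$, and that $R\rad C=Ra+Rb+Rc$. So $C$ is an exact Borel subalgebra. The module $(R/C)\otimes_CS$ is spanned over $F$ by $z$ and $az$, and it is the injective envelope of $L_2$. By Lemma \ref{lem:hom}(i), $C$ is homological. The socle of this module lifts to the simple $C$-submodule $Faz$ of $\Delta_3$. Hence the connecting map $\Hom_C(S,(R/C)\otimes_CS)\to\Ext^1_C(S,S)$ vanishes, and $C$ is regular.

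The centre of $B$ is $F$, whereas the centre of $B'$ is $\sigma(\ker\mathrm d)=\Bbbk$. So these two basic regular exact Borel subalgebras of $R$ have the same species but are not even isomorphic as algebras.
\end{ex}

\begin{ex}[Existence fails]\label{ex:nonexist}
Let $A=\Bbbk[t]/((t^\ell-s)^2)$. This is a local algebra with residue field $F$, whose maximal ideal $\mathfrak m\cong F$ has square zero. Let $\Lambda=\End_A(A\oplus F)^{\op}$, and let $P_1$ and $P_2$ be the projective modules belonging to $A$ and $F$. Then $\rad P_1\cong P_2$, and $\Lambda$ is quasi-hereditary with $\Delta_1=P_1/\rad P_1$ and $\Delta_2=P_2$. We have $S=F\times F$ and $\dim_\Bbbk\Ext^1_\Lambda(\Delta_1,\Delta_2)=\ell$.

A regular exact Borel subalgebra of an algebra in the Morita class of $\Lambda$ would give a regular Borel pair $(C,W)$, as in the proof of Theorem \ref{thmA}. Regularity forces $\dim_\Bbbk J_C=\ell$. So the projective module $We_1$ is an extension of $\Delta_1$ by one copy of $\Delta_2$, and hence is isomorphic to $P_1$. Then $F\cong e_1Ce_1$ embeds into $\End_\Lambda(P_1)^{\op}=A$, and $A$ contains an element $y$ with $y^\ell=s$. But such an element lies in $t+\mathfrak m$, so $y^\ell=t^\ell\neq s$. This is a contradiction.
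\end{ex}

Finally, over a ring the map $p$ cannot be replaced by its source in Theorem \ref{thmC}.

\begin{ex}\label{ex:Z}
Let $\Lambda$ be the path algebra over $\mathbb Z$ of the quiver with arrows $x\colon1\to2$ and $y\colon2\to1$, modulo $xy=5e_2$. It is split quasi-hereditary, with $\Delta_1=\Lambda e_1/\Lambda x$ and $\Delta_2=\langle e_2,y\rangle_{\mathbb Z}$. One finds $H=\Delta_2^\vee\otimes_\Lambda\Delta_1\cong\mathbb Z/5$. The epimorphisms $\mathbb Z\to\mathbb Z/5$ which send $1$ to $1$ and to $2$ are not isomorphic. They give two non-isomorphic directed lifts with projective kernel and with the same bimodule $\Phi$.
\end{ex}

\end{document}
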